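\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Propo}[Theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Hh}{\mathbb H}
\newcommand{\bn}{\bar n}
\newcommand{\lc}{\underline c}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\title{The density of universal nodal components in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gayet and Welschinger proved that every closed hypersurface of $\R^n$ occurs with positive density in the nodal set of a random combination of eigensections of an elliptic operator on a closed $n$-manifold. For products of spheres, their bound is doubly exponentially small in $n$. We find the true size of the density of $S^k\times S^{n-1-k}$, for every $k\le (n-1)/2$, when the principal symbol is that of a Riemannian metric. Minus its logarithm has the order of
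$$\Phi=\frac{n^2}{4}\log n+\frac{nk^2}{4}\log\frac nk ,$$
and is equivalent to $\Phi$ when $k=o(n)$. The same holds for the sum of the densities of all diffeomorphism types, weighted by their $k$-th Betti numbers. We also obtain singly exponential lower bounds for every operator and every hypersurface.
\end{abstract}

\section*{Introduction}

Let $M$ be a closed smooth manifold of dimension $n\ge2$ with a smooth positive measure, and let $E\to M$ be a real line bundle with a metric. Consider a self-adjoint elliptic pseudo-differential operator $P$ of order $m>0$ on the sections of $E$, bounded from below, with principal symbol $\sigma_P$. Write $\mathbb U_L$ for the sum of its eigenspaces with eigenvalues at most $L$ and $N_L$ for the dimension of $\mathbb U_L$. We draw $s\in\mathbb U_L$ according to the Gaussian measure of the $L^2$ scalar product.

Given a closed hypersurface $\Sigma\subset\R^n$, let $N_\Sigma(s)$ be the largest number of disjoint open sets $U\subset M$ containing a hypersurface $\Sigma'\subset s^{-1}(0)$ such that $(U,\Sigma')$ is diffeomorphic to $(\R^n,\Sigma)$. Let $\mathcal H_n$ be the set of diffeomorphism classes of closed connected hypersurfaces of $\R^n$, and let $\mathcal N_{[\Sigma]}(s)$ count the components of $s^{-1}(0)$ in the class $[\Sigma]$. We put
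$$
\lc_\Sigma(P)=\liminf_{L\to\infty}\frac{\E (N_\Sigma)}{N_L},
\qquad
\beta_k(P)=\sum_{[\Sigma]\in\mathcal H_n}b_k(\Sigma)\,\limsup_{L\to\infty}\frac{\E(\mathcal N_{[\Sigma]})}{N_L}.
$$
By Weyl's law, $N_L$ has the order of $L^{n/m}$.

The main theorem of Gayet and Welschinger \cite[Theorem 0.1]{GW1} is an explicit positive lower bound for $\lc_\Sigma(P)$. By summing over $\Sigma$, they deduce a lower bound for the mean $k$-th Betti number, and $\beta_k(P)$ is the most that such a summation can give. For products of spheres and for the Laplace--Beltrami and Dirichlet-to-Neumann operators, their constant is $\exp(-\exp(257n^{3/2}))$. In the other direction, they show in \cite[Proposition 0.4]{GW2} that $\beta_k\le C\exp(-\delta n^2)$ for the Laplacian, provided that $k/n$ stays away from $1/2$. They point out this gap in \cite{GW1}. Our aim is to close it.

For $0\le k\le(n-1)/2$, the hypersurface
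$$
\Sigma_{n,k}=\{(x,y)\in\R^{k+1}\times\R^{n-1-k}\ :\ (2|x|^2-1)^2+|y|^2=1/4\}
$$
is diffeomorphic to $S^k\times S^{n-1-k}$, and $\lc_{\Sigma_{n,k}}(P)\le\beta_k(P)$. Since $\beta_k=\beta_{n-1-k}$, this range of $k$ covers all Betti numbers. Set
$$
\Phi=\Phi(n,k)=\frac{n^2}4\log n+\frac{nk^2}4\log\frac nk,\qquad \Psi=n^2+nk^2,
$$
the second term of $\Phi$ being zero for $k=0$.

\begin{Theo}\label{main}
There are absolute constants $c,C,n_0>0$ with the following property. Assume that $n\ge n_0$ and that $\sigma_P(\xi)=|\xi|_g^m$ for some Riemannian metric $g$ on $M$. Then, for every $0\le k\le (n-1)/2$,
\begin{equation}\label{order}
e^{-C\Phi}\le \lc_{\Sigma_{n,k}}(P)\le\beta_k(P)\le e^{-c\Phi},
\end{equation}
and
\begin{equation}\label{sharp}
\Phi-C\Psi\log(2+\Phi/\Psi)\le-\log\beta_k(P)\le-\log\lc_{\Sigma_{n,k}}(P)\le\Phi+C\Psi .
\end{equation}
\end{Theo}

The ratio $\Phi/\Psi$ tends to infinity when $n\to\infty$ and $k/n\to0$. The theorem thus contains the following.

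\begin{Coro}\label{lap}
Let $P$ be a Laplace--Beltrami or a Dirichlet-to-Neumann operator. As $n\to\infty$, both $-\log\lc_{\Sigma_{n,k}}(P)$ and $-\log\beta_k(P)$ are
\begin{enumerate}
\item equivalent to $\frac14n^2\log n$ if $k=o(\sqrt n)$,
\item equivalent to $\frac14nk^2\log(n/k)$ if $\sqrt n=o(k)$ and $k=o(n)$,
\item of order $n^3$ if $k/n$ is bounded away from zero.
\end{enumerate}
\end{Coro}

In the third case we do not determine the constant in front of $n^3$. Note also that $\beta_k(P)$ is not the density of the whole Betti number $b_k(s^{-1}(0))$, since it ignores the components whose topology grows with $L$.

The lower bounds extend to all operators. Choose a metric $g$ and a number $\varrho\ge1$ such that
\begin{equation}\label{pinch}
\{|\xi|_g\le1\}\subset\{\sigma_P\le1\}\subset\{|\xi|_g\le\varrho\}.
\end{equation}
Up to a scaling of $g$, $\varrho$ is the ratio $d_{P,g}/c_{P,g}$ of \cite[Theorem 0.4]{GW1}, where the bound is doubly exponential in this ratio. Ours is polynomial in it.

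\begin{Theo}\label{spheres}
There is an absolute constant $C$ such that for every $n\ge2$, every $P$ satisfying \eqref{pinch} and every $0\le k\le(n-1)/2$,
$$\lc_{\Sigma_{n,k}}(P)\ge e^{-\Phi-C\Psi}\,\varrho^{-Cn(n^2+k^4)}.$$
\end{Theo}

They also extend to all hypersurfaces. Call a polynomial $Q$ on $\R^\kappa$ \emph{$\delta$-regular}, where $\delta>0$, if the absolute values of its coefficients have sum at most $1/2$, if $Q>\delta$ on the unit sphere, and if on the closed unit ball $Q$ changes sign and $\max(|Q|,|\nabla Q|)>\delta$. For $n\ge\kappa$, set
$$\Sigma_n(Q)=\{(x,y)\in\R^\kappa\times\R^{n-\kappa}\ :\ |x|\le 1,\ Q(x)+|y|^2=0\}.$$
By polynomial approximation, every closed hypersurface of $\R^n$ is isotopic to some $\Sigma_n(Q)$ with $\kappa=n$.

\begin{Theo}\label{all}
For every even $d\ge2$ there is a constant $C_d$ such that for every $P$ satisfying \eqref{pinch} and every $\delta$-regular polynomial $Q$ of degree at most $d$ in $\kappa\le n$ variables,
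$$
\lc_{\Sigma_n(Q)}(P)\ge\Big(\frac{\delta}{C_d\,\varrho^{\,n+d+2}\sqrt n}\Big)^{\frac{n^2}2+C_d(\kappa^d+n\kappa^{d/2})}.
$$
\end{Theo}

When $Q$ is fixed, $\Sigma_n(Q)$ bounds the thickening in $\R^n$ of a fixed domain of $\R^\kappa$. Since $\lc_\Sigma\le\beta_0$, Theorems \ref{main} and \ref{all} show that all these hypersurfaces have the same rate.

\begin{Coro}
For fixed $Q$ and for $P$ as in Theorem \ref{main}, $-\log\lc_{\Sigma_n(Q)}(P)\sim\frac14n^2\log n$ as $n\to\infty$.
\end{Coro}

We now recall the closest earlier results. Nazarov and Sodin \cite{NS1,NS2} introduced the barrier method and proved the law of large numbers for the number of components. For the Laplacian, Sarnak and Wigman \cite{SW} showed that each diffeomorphism type has a universal positive limiting frequency, and Wigman \cite{W} obtained limits for the Betti numbers of bounded components. These works do not give the size of the limits. Fyodorov, Lerario and Lundberg \cite{FLL} bounded the number of components on high-dimensional spheres from above by counting extrema. To our knowledge, no lower bound better than that of \cite{GW1} was available in high dimension, and no upper bound of the strength of \eqref{order}.

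The first section describes the Gaussian field which models $s$ at the scale $L^{-1/m}$. The second one proves Theorems \ref{spheres} and \ref{all}. There we follow the barrier method as in \cite{GW1}, but on a very small anisotropic box, where only a few Taylor coefficients matter. The two terms of $\Phi$ are the costs of making small the Hessian and a block of about $nk^2/2$ third derivatives. The last section shows that these costs cannot be avoided. As in \cite{GW2}, we count the critical points of a height function on the nodal set. If the two blocks are not small at such a point, the adjacent nodal domain rises along a parabola, and a maximum principle together with a Peierls argument makes it unbounded. Applying a maximum principle to a spectral function of the Hessian is an idea from constant rank theorems \cite{CF}, and Peierls arguments for Gaussian fields go back to \cite{MS}.

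\tableofcontents

\section{The local model and its expansion}

In this section we expand the local model in harmonic polynomials, list the Gaussian inequalities that we use, and reduce the theorems to statements on the model.

Throughout, $c$ and $C$ are positive absolute constants which may change from line to line, and $C_d$ depends only on $d$. For a multilinear form, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{HS}$ the Hilbert--Schmidt norm. For a matrix, $\|\cdot\|_*$ is the sum of the singular values.

\subsection{The local model}

Set $\bn=n+2$ and let $\mu$ be the uniform probability measure on the ball $B\subset\R^n$ of radius $\sqrt{\bn}$. Let $F$ be the centered stationary Gaussian field on $\R^n$ with spectral measure $\mu$. This measure is the projection of the uniform measure on the sphere of radius $\sqrt{\bn}$ in $\R^{\bn}$. Hence $F$ is the restriction to $\R^n$ of the Gaussian field on $\R^{\bn}$ whose spectral measure is uniform on this sphere. Derivatives and nodal sets will always refer to the restriction.

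We give polynomials the Fischer norm $\|\sum p_\alpha z^\alpha\|^2=\sum\alpha!\,p_\alpha^2$. It is invariant under rotations, and $\|\nabla^lY\|^2_{HS}=l!\,\|Y\|^2$ if $Y$ is homogeneous of degree $l$. If moreover $Y$ is harmonic on $\R^{\bn}$, its mean square on our sphere is $\eta_l\|Y\|^2$, where
$$\eta_l=\prod_{j=0}^{l-1}\frac{\bn}{\bn+2j}\in\Big[\frac1{(2l-1)!!},1\Big].$$
Let $\zeta_l$ be a coordinate of a uniform point on the sphere of radius $\sqrt{\bn}$ in $\R^{\bn+2l}$, and set $\Lambda_l(z)=\E\cos(|z|\zeta_l)$. As $\E\zeta_l^2=\bn/(\bn+2l)\le 1$, we have
\begin{equation}\label{Lam}
|\Lambda_l|\le1,\qquad \Lambda_l(z)\ge1-|z|^2/2,\qquad|\nabla\Lambda_l(z)|\le|z|.
\end{equation}
By the Bochner--Hecke formula \cite[Chapter IV]{StW}, the Fourier transform of the measure with density $Y$ on our sphere is $i^l\eta_lY\Lambda_l$. This gives the classical expansion (compare \cite[\S2.2]{SW})
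\begin{equation}\label{exp}
F=\sum_{l\ge0}Y_l\,\Lambda_l .
\end{equation}
Here the $Y_l$ are independent, and $Y_l/\sqrt{\eta_l}$ is a standard Gaussian vector in the space of harmonic homogeneous polynomials of degree $l$ on $\R^{\bn}$. The Cameron--Martin space $\Hh$ consists of the sums $h=\sum h_l\Lambda_l$, with the translation invariant norm
\begin{equation}\label{CM}
\|h\|_\Hh^2=\sum_l\eta_l^{-1}\|h_l\|^2\ \ge\ \sum_l\|h_l\|^2 .
\end{equation}

Two facts will be used repeatedly. First, for unit vectors $u_i$, the variance of $\nabla^jF(z)(u_1,\dots,u_j)$ is at most $(2j-1)!!$, by H\"older's inequality and the moments of $\mu$. Second, square-free monomials are harmonic and orthonormal. Therefore the coefficients in $Y_l$ of any family of such monomials are independent $N(0,\eta_l)$ variables, independent of all the other coefficients.

For a symmetric compact set $K$ with $B\subset K\subset\varrho B$, let $F_K$ be the stationary field whose spectral measure is $\varrho^n$ times the uniform probability on $K$. This measure is at least $\mu$, and at most $\varrho^{2n}$ times the uniform probability on $\varrho B$. Consequently, every $h\in\Hh$ restricts to an element of the Cameron--Martin space of $F_K$ of norm at most $\|h\|_\Hh$, and
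\begin{equation}\label{var}
\operatorname{Var}\nabla^jF_K(z)(u_1,\dots,u_j)\le(2j-1)!!\,\varrho^{2n+2j}.
\end{equation}

\subsection{Gaussian inequalities}

We refer to \cite{Bo} for (G1), (G2) and the second part of (G3).

\begin{itemize}
\item[(G1)] If a functional $\Xi$ is $a$-Lipschitz along the Cameron--Martin space, then $\Pp(\Xi\ge\E\Xi+t)\le e^{-t^2/2a^2}$, and its mean and median differ by at most $Ca$.
\item[(G2)] (Dudley.) Let $(X_t)$ be a centered Gaussian process with variances at most $a^2$. If for each $\ep\le1$ it can be covered by $(2/\ep)^p$ balls of radius $\ep a$ in $L^2$, with $p\geq 1$, then $\E\sup|X_t|\le Ca\sqrt p$.
\item[(G3)] Closed symmetric convex sets satisfy $\Pp(\mathcal A\cap\mathcal A')\ge\Pp(\mathcal A)\Pp(\mathcal A')$ for every centered Gaussian measure (Royen \cite{R}). They also satisfy $\Pp(h+\mathcal A)\ge e^{-\|h\|^2/2}\,\Pp(\mathcal A)$, where $\|h\|$ is the Cameron--Martin norm.
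\item[(G4)] If $X\in\R^p$ has independent Gaussian coordinates of variance at least $1/15$ and $\mathcal K\subset\R^p$ is compact and convex, then
$$\Pp(X\in\mathcal K)\le\big(C\,w(\mathcal K)/p\big)^p,\qquad w(\mathcal K)=\E\sup_{X'\in\mathcal K}\langle X',U\rangle,$$
with $U$ a standard Gaussian vector.
\end{itemize}
The last bound follows from Urysohn's inequality $\Vol(\mathcal K)\le\Vol(B^p)\,(w(\mathcal K)/\E|U|)^p$, where $B^p$ is the unit ball \cite[\S1.5]{AGM}, because the density of $X$ is at most $C^p$.

We also record an elementary computation. Set
$$\lambda_0=\sqrt{1+k^2/n}=\sqrt\Psi/n .$$

\begin{Lemma}\label{calc}
Let $0\le k\le(n-1)/2$ and $\kappa=k+1$. Then $\kappa^2/(2n)\le\lambda_0^2\le\kappa$. If $p_2=n^2/2+O(n)$ and $p_3=nk^2/2+O(n\kappa+\kappa^3)$, then
$$p_2\log\frac{\sqrt n}{\lambda_0}+p_3\log\frac{\sqrt\kappa}{\lambda_0}=\Phi+O(\Psi).$$
\end{Lemma}

\begin{proof}
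The bounds on $\lambda_0$ are immediate, and they give $1\le\sqrt\kappa/\lambda_0\le\min(\sqrt\kappa,\sqrt{2n/\kappa})$. Hence the error terms in $p_2$ and $p_3$ contribute $O(\Psi)$. This settles $k=0$. For $k\ge1$, we may also replace $\sqrt\kappa$ by $\sqrt k$, and the main terms then add up to
$$\Phi-\frac{n^2}4\log\Big(1+\frac{k^2}n\Big)-\frac{nk^2}4\log\Big(1+\frac n{k^2}\Big)\in[\Phi-\Psi/4,\Phi].\qedhere$$
\end{proof}

\subsection{From the local model to the manifold}

Take normal coordinates for $g$ at $x\in M$, with unit of length $\sqrt{\bn}\,L^{-1/m}$, and trivialize $E$. After normalization, the covariance of $s$ converges locally uniformly with all its derivatives, and uniformly in $x$, to that of $F_K$. Here $K$ is the dilate by $\sqrt{\bn}$ of $\{\sigma_P\le1\}\cap T_x^*M$. This is \cite[Theorem 4.4]{H} as completed in the appendix of \cite{GW2}; see also \cite[\S1.3]{GW1}. In particular $s$ converges in law, locally in every $C^j$. If $V_L$ denotes the volume of $M$ in the new unit, Weyl's law gives
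\begin{equation}\label{weyl}
c^n\le\lim_{L\to\infty}N_L/V_L\le(C\varrho)^n .
\end{equation}

Almost surely, $F^{-1}(0)$ is smooth and the height $z_n$ is a Morse function on it \cite[\S6.2]{AW}. Let $\nu_k$ be the mean number, per unit volume, of the critical points of $z_n$ which lie on \emph{compact} components of $F^{-1}(0)$ and have index in $[k,n-1-k]$. The next lemma is a form of the localization arguments of \cite{NS2,GW1,SW}.

\begin{Lemma}\label{transfer}
\begin{enumerate}
\item Let $\mathcal O$ be an open subset of $C^1(\bar B(0,2))$. Assume that for each $f\in\mathcal O$ there are an open set $U\subset B(0,2)$ and $\Sigma'\subset f^{-1}(0)\cap U$ with $(U,\Sigma')$ diffeomorphic to $(\R^n,\Sigma)$. If $\Pp(F_K\in\mathcal O)\ge p$ for every $K$ as above, then $\lc_\Sigma(P)\ge(c/\varrho)^np$.
\item If $\varrho=1$ and $n\ge3$, then $\beta_k(P)\le C^n\nu_k$.
\end{enumerate}
\end{Lemma}

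\begin{proof}
For large $L$, the manifold contains at least $c^nV_L$ disjoint balls of radius $2$. In each of them, $s$ belongs to $\mathcal O$ with probability at least $p-o(1)$. The first assertion follows from \eqref{weyl}.

For the second one, fix $R\ge1$. Let $B_x\subset M$ be the ball of radius $R$ centered at $x$, and $B_R\subset\R^n$ the Euclidean one. Each component of $s^{-1}(0)$ meets $B_x$ for a set of $x$ of volume at least $(1-o(1))\Vol(B_R)$. Hence
$$\mathcal N_{[\Sigma]}(s)\le\frac{1+o(1)}{\Vol(B_R)}\int_M\big(\mathcal N_{[\Sigma]}(s,B_x)+\mathcal N^\partial(s,B_x)\big)\,dx,$$
where the first term counts the components inside $B_x$ and the second one all those which meet $\partial B_x$. The second term is at most the number of critical points of $s|_{\partial B_x}$. By the Kac--Rice formula its mean is $O_n(R^{n-1})$ for large $L$.

The first term converges in law to $\mathcal N_{[\Sigma]}(F,B_R)$, because $F$ almost surely vanishes transversally on $\bar B_R$ and on $\partial B_R$. It is dominated by the number of critical points of $s$ in $B_x$. This number converges in law, and its mean converges by the Kac--Rice formula, so it is uniformly integrable. The mean of the first term therefore converges, uniformly in $x$, and
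$$\limsup_{L\to\infty}\frac{\E\mathcal N_{[\Sigma]}}{N_L}\le C^n\,\frac{\E\mathcal N_{[\Sigma]}(F,B_R)}{\Vol(B_R)}+O_n(1/R).$$
Multiply by $b_k(\Sigma)$ and sum over finitely many classes. By the Morse inequalities, the main terms add up to at most $C^n\nu_k$. It remains to let $R\to\infty$ and to exhaust $\mathcal H_n$.
\end{proof}

\section{Lower estimates}

We first bound from below the probability that $F_K$ is close to a given function on a small box. We then construct the functions needed for Theorems \ref{all} and \ref{spheres}.

\subsection{A barrier on a small box}

Write $\R^n=\R^\kappa\times\R^{\kappa'}$, with coordinates $(x,y)$, and let $\mathcal D$ be the product of the closed unit balls. The $C^1$ norm is the larger of the suprema over $\mathcal D$ of the value and of the length of the gradient. Fix an even $d\ge2$, and put $\omega=\varrho^{n+d+2}$ and
$$I=\{(a,0):0\le a\le d\}\cup\{(a,1):0\le a\le d/2\}\cup\{(0,2)\}.$$
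Let $n_{a,b}$ be the dimension of the space of polynomials of bidegree $(a,b)$ in $(x,y)$.

\begin{Propo}\label{barrier}
Let $\hat Q$ be a smooth function with $\hat Q>\delta$ on $\partial\mathcal D$ and $\max(|\hat Q|,|\nabla\hat Q|)>\delta$ on $\mathcal D$, where $\delta>0$, and let $\Sigma$ be its zero set in $\mathcal D$. Let $0<r^{d/2}\le r'\le r\le1$, $A>0$, $h\in\Hh$ and $\ep_{a,b}\in(0,1]$ for $(a,b)\in I$. Assume that
\begin{equation}\label{hyp}
\|A^{-1}h(rx,r'y)-\hat Q\|_{C^1}\le\frac\delta3,\qquad
rr'^2+\sum_I\ep_{a,b}\,r^ar'^b\le\frac{\delta A}{C_d\,\omega\sqrt n},
\end{equation}
for a large enough constant $C_d$. Then
$$\lc_\Sigma(P)\ge2^{-|I|-1}(c/\varrho)^n\,e^{-\|h\|^2_\Hh/2}\prod_I\ep_{a,b}^{\,n_{a,b}}.$$
\end{Propo}

\begin{proof}
By \eqref{var} and (G2), there is $\mathsf M=O_d(\omega\sqrt n)$ such that, with probability at least $1/2$, all the derivatives of $F_K$ of order at most $d+1$ have operator norm at most $\mathsf M$ on $\bar B(0,2)$. Let $\mathcal A$ be the set of functions $f$ which satisfy this bound together with
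$$\|\nabla_x^a\nabla_y^bf(0)\|\le\ep_{a,b}\,\mathsf M\qquad\text{for all }(a,b)\in I .$$
A centered Gaussian vector $X$ in dimension $p$ satisfies $\Pp(\|X\|\le\ep\mathsf M)\ge\ep^p\,\Pp(\|X\|\le\mathsf M)$ for $\ep\le1$, because its density decreases along rays. So (G3) gives
$$\Pp(F_K-h\in\mathcal A)\ge2^{-|I|-1}e^{-\|h\|_\Hh^2/2}\prod_I\ep_{a,b}^{\,n_{a,b}}.$$

Let $f\in\mathcal A$ and $\tilde f(x,y)=f(rx,r'y)$. The Taylor terms of $\tilde f$ with bidegree in $I$ have total $C^1$ norm $O_d(\mathsf M\sum_I\ep_{a,b}r^ar'^b)$. Let $\mathcal R$ be what remains when they are removed. On $\{y=0\}$, Taylor's formula in $x$ shows that $\mathcal R$ and $\nabla_x\mathcal R$ are $O_d(\mathsf Mr^{d+1})$, and that $\nabla_y\mathcal R$ and $\nabla_x\nabla_y\mathcal R$ are $O_d(\mathsf Mr^{d/2+1}r')$. On all of $\mathcal D$, $\nabla_y^2\mathcal R$ and $\nabla_x\nabla_y^2\mathcal R$ are $O(\mathsf Mrr'^2)$. Since $r^{d/2}\le r'$, Taylor's formula in $y$ gives $\|\mathcal R\|_{C^1}=O_d(\mathsf Mrr'^2)$. By \eqref{hyp}, $\|\tilde f\|_{C^1}\le\delta A/3$.

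Thus, when $F_K-h\in\mathcal A$, the function $A^{-1}F_K(rx,r'y)$ is at $C^1$ distance less than $\delta$ from $\hat Q$. This is an open condition. Under it, all the functions of the segment joining these two are positive on $\partial\mathcal D$ and vanish transversally, so their zero sets are isotopic in the interior of $\mathcal D$. We conclude with Lemma \ref{transfer}.
\end{proof}

\subsection{Proof of Theorem \ref{all}}

The function $\hat Q=Q(x)+|y|^2$ satisfies the assumptions of Proposition \ref{barrier} with $\delta/2$ in place of $\delta$. Indeed, $Q\ge-1/2$ on the unit ball, and where $|\nabla\hat Q|\le\delta/2$ we have $|y|\le\delta/4$ and $|Q|>\delta$.

Let $Q_l$ be the homogeneous part of degree $l$ of $Q$. The polynomials
$$\tilde Q_l=\sum_j\frac{(-1)^j}{(2j)!}\,z_{n+1}^{2j}\,\Delta^jQ_l\qquad\text{and}\qquad|y|^2-\kappa'z_{n+1}^2$$
are harmonic on $\R^{\bn}$ and restrict to $Q_l$ and $|y|^2$. Their norms are $O_d(1)$ and $O(n)$. Take
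$$h=\sum_{l\le d}r^{d-l}\,\tilde Q_l\Lambda_l+(|y|^2-\kappa'z_{n+1}^2)\Lambda_2,\qquad r'=r^{d/2},\qquad A=r^d,$$
so that $\|h\|_\Hh=O_d(n)$. By \eqref{Lam}, $A^{-1}h(rx,r'y)$ is at $C^1$ distance $O_d(r^2)$ from $\hat Q$.

Choose $\ep_{0,2}=r$, and $\ep_{a,b}=r^{d+1}$ for the other elements of $I$. Then \eqref{hyp} holds with $r=\delta/(C_d\omega\sqrt n)$, for $C_d$ large. We have $n_{0,2}\le n(n+1)/2$, and the other $n_{a,b}$ have sum $O_d(\kappa^d+n\kappa^{d/2})$. Proposition \ref{barrier} gives the theorem, the factors $e^{-\|h\|_\Hh^2/2}$ and $2^{-|I|-1}(c/\varrho)^n$ being absorbed by increasing $C_d$. \qed

\subsection{Proof of Theorem \ref{spheres}}

Now $d=4$, $\kappa=k+1$ and $\kappa'=n-1-k$, so that $\kappa\le2\kappa'$. The function
$$\hat Q=4|x|^4-4|x|^2+\tfrac34+|y|^2$$
defines $\Sigma_{n,k}$ and satisfies the assumptions of Proposition \ref{barrier} with $\delta=1/8$. The second condition of \eqref{hyp} holds as soon as each of its ten terms is at most $c_*A/(\omega\sqrt n)$, for some absolute $c_*\le1$. Let $C_*=\sqrt2/c_*$, let $\ep\le c_*$ be a small absolute constant, and set
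$$
r=\frac{\ep\lambda_0}{\omega\sqrt n},\qquad r'=r^2\sqrt{\frac{C_*n}{\kappa}},\qquad A=\lambda_0r'^2,\qquad \alpha=\frac A{r^4}=\frac{C_*n\lambda_0}{\kappa}.
$$
By Lemma \ref{calc}, $r\le\ep$, $r^2\le r'\le\ep\sqrt{C_*}\,r$ and $c_*\alpha\ge\sqrt n$.

The quartic
$$Y=|x|^4-\frac{2(\kappa+2)}{\kappa'}|x|^2|y|^2+\frac{\kappa(\kappa+2)}{\kappa'(\kappa'+2)}|y|^4$$
is harmonic, and its three displayed coefficients are bounded. Moreover $\|Y\|\le C\kappa$, since $|x|^4$, $|x|^2|y|^2$ and $|y|^4$ have norms of order $\kappa$, $\sqrt{\kappa\kappa'}$ and $\kappa'$. Take
$$
h=\alpha\Big(4Y\Lambda_4-4r^2(|x|^2-\kappa z_{n+1}^2)\Lambda_2+\tfrac34r^4\Lambda_0\Big)+\lambda_0(|y|^2-\kappa'z_{n+1}^2)\Lambda_2 .
$$
Then $\|h\|^2_\Hh\le C(\alpha\kappa+\lambda_0n)^2\le C\Psi$. By \eqref{Lam}, $A^{-1}h(rx,r'y)$ is at $C^1$ distance $O(r^2+r'^2/r^2)=O(\ep^2)$ from $\hat Q$. So the first condition of \eqref{hyp} holds when $\ep$ is small.

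We have $rr'^2=\ep A/(\omega\sqrt n)$, and the second condition holds with
$$
\ep_{0,2}=\frac{c_*\lambda_0}{\omega\sqrt n},\qquad
\ep_{2,1}=\frac{c_*\lambda_0}{\omega\sqrt\kappa},\qquad
\ep_{4,0}=\frac1\omega,\qquad
\ep_{3,0}=\frac r\omega,
$$
and $\ep_{a,b}=r^4/\omega$ for the five other elements of $I$. The dimensions satisfy
$$n_{0,2}\le\frac{n(n+1)}2,\qquad n_{2,1}\le\frac{n\kappa(\kappa+1)}2,\qquad n_{4,0}\le\kappa^4,\qquad n_{3,0}\le\kappa^3,$$
and the five others are at most $n\kappa$. Note that $1/r\le C\omega n/\kappa$, and that $\kappa^3\log(n/\kappa)$ and $n\kappa\log n$ are $O(\Psi)$. Lemma \ref{calc} thus yields
$$\sum_In_{a,b}\log\frac1{\ep_{a,b}}\le\Phi+C\Psi+C(n^2+k^4)\log\omega .$$
Since $\log\omega=(n+6)\log\varrho$, Proposition \ref{barrier} gives the result. \qed

\section{Upper estimates}

In this section $n$ is large and $\varrho=1$. We fix $\tau>0$ and set $\lambda=\tau/n$. To a smooth function $f$ on $\R^n$, with Hessian $H$, we associate the smooth function
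$$\theta=\Tr\phi(H)+nf,\qquad\phi(t)=\sqrt{\lambda^2+t^2}.$$
It satisfies
\begin{equation}\label{theta}
\|H\|_*+nf\le\theta\le\|H\|_*+nf+\tau .
\end{equation}
The first two paragraphs show that $\theta$ rarely exceeds $20\tau$ on a bounded component of $\{F>0\}$. The third one shows that the opposite inequality, near a critical point of index $k$, forces many Taylor coefficients to be small. The last one combines both estimates.

\subsection{A maximum principle}

Put $G=\Delta f+nf$ and $\tilde H=H+f\,\mathrm{Id}$. Let $J$ be the symmetric $4$-linear form defined by
\begin{equation}\label{J}
J(u,u,u,u)=\nabla^4f(u,u,u,u)+\frac{6\bn}{\bn+4}\tilde H(u,u)|u|^2-\frac{3\bn}{\bn+2}f|u|^4 .
\end{equation}
Let $\|J\|_{2,2}$ be the supremum of $\langle J,S\otimes S'\rangle$ over symmetric matrices $S,S'$ of Hilbert--Schmidt norm one. Let
$$T=\min\Big(\sum_{a<b<c}\nabla^3f(e_a,e_b,e_c)^2\Big)^{1/2},$$
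the minimum being over the orthonormal families $(e_a)$ of $\lfloor n/3\rfloor$ vectors. Finally, define the following function of the point:
$$
\Xi=\max\Big\{|G|,\ \|\nabla f\|,\ \|\nabla^2f\|,\ \|\nabla^3f\|,\ \|J\|_{2,2},\ \frac{n^{3/2}}{100}-T\Big\}.
$$

\begin{Propo}\label{maxp}
There is $c_0>0$ such that the following holds for $\tau\le c_0n^{3/2}$. Let $D$ be a bounded component of $\{f>0\}$ and $O=\{z\in D:\theta(z)>20\tau\}$. If $\dist(y,O)\le R<\infty$ and $\Xi\le\tau$ on $\bar B(y,R)$, then $\dist(y,O)\le4n$.
\end{Propo}

\begin{proof}
For $\ep>0$, the function $-\frac12|z-y|^2+\ep\log\big(f\cdot(\theta-20\tau)\big)$ tends to $-\infty$ at $\partial O$, so it has a maximum at some $z_\ep\in O$. We write that its gradient vanishes at $z_\ep$, and that its Hessian is nonpositive on a subspace of codimension two orthogonal to $\nabla f$ and $\nabla\theta$. We divide these relations by $1+\ep/f+\ep/(\theta-20\tau)$ and let $\ep\to0$ along a subsequence.

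The limit $z$ of $z_\ep$ is a point of $\bar O$ nearest to $y$, so that $\Xi(z)\le\tau$. We obtain a subspace $W$ of codimension two and numbers $\alpha_0,\alpha_1,\alpha_2\ge0$ of sum one such that, at $z$,
\begin{gather}
\alpha_0(z-y)=\alpha_1\nabla f+\alpha_2\nabla\theta,\qquad
(\alpha_1H+\alpha_2\nabla^2\theta)|_W\le\alpha_0\,\mathrm{Id}_W,\label{lagr}\\
\alpha_1f=0,\qquad\alpha_2(\theta-20\tau)=0.\nonumber
\end{gather}
Let $\Pi$ be the orthogonal projection onto $W$ and $H_W=\Pi H\Pi$. Let $S$ be the sum of $\Pi$ and of the projection onto the positive eigenspaces of $H_W$. Thus $\Pi\le S\le2\Pi$.

Assume that $\alpha_1>0$. Then $f(z)=0$, so $\|H\|_*\ge19\tau$ by \eqref{theta}, and $|\Tr H|=|G|\le\tau$. Since $\|H\|\le\tau$ and $W$ has codimension two, we get $\|H_W\|_*\ge15\tau$ and $|\Tr H_W|\le3\tau$. Hence
\begin{equation}\label{c1}
\Tr(SH)=\tfrac32\Tr H_W+\tfrac12\|H_W\|_*\ge3\tau .
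\end{equation}

Assume that $\alpha_2>0$. Then $\theta(z)=20\tau$, so $\|H\|_*\le20\tau$, $0\le f\le20\lambda$ and $\|\tilde H\|_*\le40\tau$. Let $(u_i)$ be an orthonormal eigenbasis of $H$, with eigenvalues $t_i$. The formula for the derivative of a matrix function \cite[\S V.3]{Bh} gives
\begin{equation}\label{d2}
\partial_u^2\theta=\sum_{i,j}\frac{\phi'(t_i)-\phi'(t_j)}{t_i-t_j}\,\nabla^3f(u,u_i,u_j)^2+\big\langle\nabla^4f,\,u\otimes u\otimes\phi'(H)\big\rangle+nH(u,u),
\end{equation}
where the quotient means $\phi''(t_i)$ if $t_i=t_j$. All the quotients are positive. At least $n/2$ eigenvalues lie in $[-40\lambda,40\lambda]$, where $\phi''\ge c/\lambda$. The corresponding eigenvectors span a space whose intersection with $W$ has dimension at least $n/3$. The trace against $S$ of the first term of \eqref{d2} is thus at least $cT^2/\lambda$.

Next, $S$ and $\phi'(H)$ have operator norm at most $2$. By \eqref{J}, the trace against $S$ of the two other terms is bounded in absolute value by
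$$C\big(n\|J\|_{2,2}+n\|\tilde H\|_*+n^2f+n\|H\|_*\big)\le Cn\tau .$$
Finally, $T\ge n^{3/2}/100-\tau\ge\tau/(200c_0)$ when $c_0\le 1/200$. For $c_0$ small enough, we deduce
\begin{equation}\label{c2}
\Tr(S\nabla^2\theta)\ge c\,nT^2/\tau-Cn\tau\ge n\tau .
\end{equation}

In all cases, the trace against $S$ of the inequality in \eqref{lagr}, together with \eqref{c1} and \eqref{c2}, gives $3\tau\alpha_1+n\tau\alpha_2\le2n\alpha_0$. In particular $\alpha_0>0$. As $|\nabla f|\le\tau$ and $|\nabla\theta|\le n\|\nabla^3f\|+n|\nabla f|\le2n\tau$, the equality in \eqref{lagr} gives
$$\alpha_0|z-y|\le\tau\alpha_1+2n\tau\alpha_2\le4n\alpha_0 .\qedhere$$
\end{proof}

\subsection{A Peierls argument}

Let $\Pp^\circ$ be the law of $F$ conditioned on
$$F(0)=\partial_1F(0)=\dots=\partial_{n-1}F(0)=0 .$$
It is obtained by deleting from \eqref{exp} the constant $Y_0$ and the first $n-1$ coefficients of $Y_1$. Consider the planar lattice $R_0\mathbb Z^2\subset\R^2\subset\R^n$, where $R_0\ge4n$ is a fixed power of $n$ chosen below. Call a site $y$ \emph{bad} if $\Xi>\tau$ somewhere on $\bar B(y,2R_0)$.

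\begin{Lemma}\label{bad}
There is $C_0$ such that for $\tau\ge C_0n$, any $p$ sites at mutual distances at least $5R_0$ are all bad with $\Pp^\circ$-probability at most $e^{-cp\tau^2}$.
\end{Lemma}

\begin{proof}
Call these sites $y_i$, and let $\Xi_i$ be the supremum of $\Xi$ on $\bar B(y_i,2R_0)$.

\emph{Step 1: the functional $\sum_i\Xi_i$ is $C\sqrt p$-Lipschitz along $\Hh$.}
Let $h=\sum h_l\Lambda_l\in\Hh$. The Taylor expansions
$$\Lambda_0=1-\frac{|z|^2}2+\frac{\bn\,|z|^4}{8(\bn+2)}+\cdots,\qquad\Lambda_2=1-\frac{\bn\,|z|^2}{2(\bn+4)}+\cdots$$
show that, for $f=h$ and at the origin, $\tilde H$ and $J$ are the restrictions to $\R^n$ of $\nabla^2h_2$ and $\nabla^4h_4$. As $h_2$ is harmonic, $G=\Tr\tilde H=-(\partial_{n+1}^2+\partial_{n+2}^2)h_2$. The numbers $\nabla^3h(0)(e_a,e_b,e_c)$, $a<b<c$, are the coefficients in $h_3$ of square-free monomials.

By \eqref{CM} and translation invariance, adding $h$ to a function therefore changes $\Xi_i$ by at most the supremum of a family of quantities $|\mathcal L_i(h)|$. Here $\mathcal L_i(h)=\pi_i(\partial)h(z_i)$, with $z_i\in\bar B(y_i,2R_0)$ and $\pi_i$ a polynomial of degree at most $4$ whose coefficients are bounded by $n^C$, and the linear form $\mathcal L_i$ has norm at most $C$ on $\Hh$. The same bound $C$ holds for each $\Xi_i$ taken alone.

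Choose one such form for each $i$. For $i\ne j$, their scalar product is the mean over the sphere of radius $\sqrt{\bn}$ of $\pi_i(\sqrt{-1}\,\xi)\,\pi_j(-\sqrt{-1}\,\xi)\,e^{\sqrt{-1}\langle z_i-z_j,\xi\rangle}$. Slicing the sphere orthogonally to $z_i-z_j$, it becomes
$$\int_{-\sqrt{\bn}}^{\sqrt{\bn}}\pi(t)\,(1-t^2/\bn)^{(\bn-3)/2}\,e^{\sqrt{-1}\,|z_i-z_j|t}\,dt,$$
where $\pi$ is a polynomial of degree at most $8$, bounded by $n^C$ on this interval. Three integrations by parts bound it by $n^C|z_i-z_j|^{-3}\le125\,n^C|y_i-y_j|^{-3}$. This exponent $C$ does not depend on $R_0$, and $|y|^{-3}$ is summable over a planar lattice. We fix $R_0$ so that the off-diagonal entries of each row of the Gram matrix have absolute sum at most one. Then $\sum_i\mathcal L_i(h)^2\le C\|h\|_\Hh^2$, and the claim follows from the Cauchy--Schwarz inequality.

\emph{Step 2: $\E^\circ\Xi_i\le Cn$.}
We first consider the unconditioned field. Each of the first five entries of $\Xi$ is a supremum of Gaussian variables of bounded variance. These depend in an $n^C$-Lipschitz way on a point of a ball of radius $n^C$ in $\R^n$, and in a $C$-Lipschitz way on at most $2n^2$ parameters lying in unit balls. By (G2), the supremum over the ball has mean at most $Cn$. The same holds for $\|\nabla^4F\|$.

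For a fixed point and a fixed orthonormal family, the sum in the definition of $T$ is the sum of the squares of at least $n^3/200$ independent centered Gaussian variables of variance $\eta_3\ge1/2$. Its square root exceeds $n^{3/2}/50$ except with probability $e^{-cn^3}$. With probability at least $0.9$, this square root is $n^C$-Lipschitz in the point and the family, by the previous bounds. A net of $e^{Cn^2\log n}$ elements then shows that $T\ge n^{3/2}/100$ on the whole ball with probability at least $0.8$.

So $\Xi_i$ has median at most $Cn$, and hence mean at most $Cn$ by (G1). The conditioning removes from $F$ an element of $\Hh$ whose mean norm is at most $\sqrt n$, which changes this mean by $O(\sqrt n)$.

If all the sites are bad, then $\sum_i\Xi_i>p\tau$. The lemma now follows from (G1).
\end{proof}

Let $\mathcal E_1$ be the event that $\theta>20\tau$ at some point of $B(0,1)$ lying in a bounded component of $\{F>0\}$.

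\begin{Propo}\label{peierls}
If $C_0n\le\tau\le c_0n^{3/2}$, then $\Pp^\circ(\mathcal E_1)\le e^{-c\tau^2}$.
\end{Propo}

\begin{proof}
Let $D$ be such a component and $O$ be as in Proposition \ref{maxp}. The set $\mathcal S$ of sites at distance at most $4n$ from $O$ is finite and contains the origin. A neighbor $y\notin\mathcal S$ of a site of $\mathcal S$ satisfies $4n<\dist(y,O)\le2R_0$, so it is bad by Proposition \ref{maxp}. The origin is therefore surrounded by a circuit of bad sites, diagonal steps being allowed.

There are at most $j8^j$ such circuits with $j$ sites, and each of them contains at least $cj$ sites at mutual distances at least $5R_0$. By Lemma \ref{bad}, $\Pp^\circ(\mathcal E_1)\le\sum_{j\ge4}j8^je^{-cj\tau^2}$, which gives the result for large $n$.
\end{proof}

\subsection{The Taylor coefficients at a critical point}

Let $H'$ be the Hessian at $0$ of the restriction of $F$ to $\R^{n-1}$. Under $\Pp^\circ$, the origin is almost surely a regular zero of $F$, so it lies in the closure of exactly one component $D$ of $\{F>0\}$. Let $\mathcal E_2$ be the event that $H'$ has at least $k$ positive eigenvalues and that $\theta\le20\tau$ on $D\cap B(0,1)$. Set
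$$q=n-1-k\ge\frac{n-1}2,\qquad p_2=\binom{n-1}2,\qquad p_3=q\binom k2 .$$

\begin{Propo}\label{local}
If $\tau\ge C_0n$, with $C_0$ large enough, then
$$\Pp^\circ(\mathcal E_2)\le e^{-c\tau^2}+\Big(\frac{C\lambda}{\sqrt n}\Big)^{p_2}\Big(\frac{C\lambda}{\sqrt{k+1}}\Big)^{p_3}.$$
\end{Propo}

\begin{proof}
\emph{Step 1: the Hessian.}
On $\mathcal E_2$ we have $\|H'\|_*\le20\tau$ by \eqref{theta}. Under $\Pp^\circ$, the restriction of $Y_2$ to $\R^{n-1}$ is $\frac12H'(z,z)$. The $p_2$ entries of $H'$ above the diagonal are thus independent $N(0,\eta_2)$ variables. They lie in a convex set of width $w\le C\tau\sqrt n$, because $\|\cdot\|_*$ is dual to the operator norm, whose mean is $O(\sqrt n)$ on Gaussian symmetric matrices. By (G4),
\begin{equation}\label{hess}
\Pp^\circ(\|H'\|_*\le20\tau)\le(C\lambda/\sqrt n)^{p_2}.
\end{equation}
This proves the proposition for $k\le1$.

From now on $k\ge2$. We condition on $Y_2$, and assume that $\|H'\|_*\le20\tau$ and that $H'$ has at least $k$ positive eigenvalues. The $Y_l$ with $l\ge3$ are independent of $Y_2$ and rotation invariant in law. We may therefore take coordinates $(x,y)\in\R^k\times\R^q=\R^{n-1}$ in which $H'$ is diagonal and positive on $\R^k$. It suffices to bound the conditional probability of $\mathcal E_2$ by $e^{-c\tau^2}+(C\lambda/\sqrt k)^{p_3}$.

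\emph{Step 2: a family of parabolas.}
Let $Y_{a,b}$ be the part of bidegree $(a,b)$ of the restriction of $Y_{a+b}$ to $\R^{n-1}$. Then $Y_{a,b}=0$ for $a+b\le1$, $Y_{1,1}=0$ and $Y_{2,0}\ge0$. Write
$$Y_{2,1}=X+X',\qquad X=\sum_{a<b}\sum_jX_{abj}\,x_ax_by_j,\qquad X'=\sum_{a,j}X'_{aj}\,x_a^2y_j .$$
We view $X$ as a vector of $\R^{p_3}$. Its coordinates are independent $N(0,\eta_3)$ variables, independent of all the other coefficients.

Let $\sigma=(k/n)^{1/4}$. For $v\in\{\pm k^{-1/2}\}^k$ and $w\in S^{q-1}$, set
$$
\mathcal B(v,w)=|Y_{0,2}|+\sigma^2|X'|+\sigma|Y_{1,2}|+|Y_{0,3}|+\sum_{a+b\ge4}\sigma^a|Y_{a,b}|,
$$
all the polynomials being evaluated at $(v,w)$. The function $\mathcal B$ is independent of $X$. We claim that on $\mathcal E_2$,
\begin{equation}\label{constr}
\sigma^2X(v,w)\le2\mathcal B(v,w)+640\lambda\qquad\text{for all }(v,w).
\end{equation}
Both sides are even in $v$, whereas $Y_{3,0}$ is odd, so we may assume that $Y_{3,0}(v)\ge0$. The parabola $\gamma(t)=(\sigma tv,t^2w)$, $0\le t\le1/2$, stays in $B(0,1)$, where $1/2\le\Lambda_l\le1$. By \eqref{exp},
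$$F(\gamma(t))=\sum_{a,b}t^{a+2b}\sigma^a\,Y_{a,b}(v,w)\,\Lambda_{a+b}(\gamma(t)).$$
The terms of bidegrees $(2,0)$ and $(3,0)$ are nonnegative, and all the other nonzero terms have $a+2b\ge4$. If \eqref{constr} failed, we would get
$$F(\gamma(t))\ge t^4\big(\sigma^2X(v,w)/2-\mathcal B(v,w)\big)>320\lambda t^4\qquad\text{for }0<t\le1/2 .$$
The parabola would then lie in $D$, and $\theta\ge nF>20\tau$ at its endpoint. This contradicts $\mathcal E_2$.

\emph{Step 3: the average of $\mathcal B$.}
Let $v$ and $w$ be uniform and independent, and denote by $\E_{v,w}$ the corresponding average. First, $\E_w|Y_{0,2}|\le\|H'\|_*/q\le C\lambda$. Let $\bar{\mathcal B}=\E_{v,w}(\mathcal B-|Y_{0,2}|)$, which is a seminorm in $(Y_l)_{l\ge3}$.

The linear form $Y\mapsto Y_{a,b}(v,w)$ is represented in the Fischer product by
$$\chi_{v,w}=\frac{\langle v,x\rangle^a\langle w,y\rangle^b}{a!\,b!},\qquad\|\chi_{v,w}\|^2=\frac1{a!\,b!},$$
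and $Y\mapsto X'(v,w)$ has norm at most one. Hence the mean of $\bar{\mathcal B}$ is at most $C+\sum(a!\,b!)^{-1/2}\le C$. We now check that $\bar{\mathcal B}$ is $C/n$-Lipschitz along $\Hh$. For this, let $(Y_l)$ be any harmonic polynomials with $\|Y_l\|\le1$. We bound each term of $\bar{\mathcal B}$ in $L^2(v,w)$.

\begin{itemize}
\item Let $a+b\ge4$, $a'=\min(a,4)$ and $b'=\min(b,4)$, so that $a'+b'\ge4$. The norm of the operator $\E_{v,w}\,\chi_{v,w}\otimes\chi_{v,w}$ is at most its Hilbert--Schmidt norm. With $(v',w')$ an independent copy of $(v,w)$, this gives
$$\E_{v,w}Y_{a,b}^2\le\frac{\big(\E\langle v,v'\rangle^{2a}\,\E\langle w,w'\rangle^{2b}\big)^{1/2}}{a!\,b!}\le\frac{C\,k^{-a'/2}n^{-b'/2}}{a!\,b!}.$$
Since $\sigma^{2a}\le(k/n)^{a'/2}$, we get $\sigma^{2a}\,\E_{v,w}Y_{a,b}^2\le C/(n^2a!\,b!)$.
\item We have $X'(v,w)=\frac1k\sum_{a,j}X'_{aj}w_j$, so $\sigma^4\,\E_{v,w}X'^2\le\sigma^4/(kq)\le C/n^2$.
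\item A form $Z$ of degree two or three has Gaussian mean square $\|Z\|^2+\frac14\|\Delta Z\|^2$. As $\|\Delta_y Y_{0,3}\|^2\le q\|\nabla^3Y_3\|_{HS}^2\le6q$, we get
$$\E_wY_{0,3}^2\le\frac{1+\frac32q}{q(q+2)(q+4)}\le\frac C{n^2}.$$
\item Write $Y_{1,2}=\sum_ax_aZ_a(y)$. The same formula gives
$$\E_{v,w}Y_{1,2}^2=\frac1{kq(q+2)}\sum_a\Big(\|Z_a\|^2+\tfrac14(\Delta_yZ_a)^2\Big).$$
Here $\sum_a\|Z_a\|^2\le1$. As $Y_3$ is harmonic on $\R^{\bn}$, we have $\Delta_yZ_a=-\sum_i\partial_{x_a}\partial_i^2Y_3$, the sum being over the $k+3$ coordinates other than $y$. Hence $\sum_a(\Delta_yZ_a)^2\le6(k+3)$ and $\E_{v,w}Y_{1,2}^2\le C/n^2$.
\end{itemize}
Summing the square roots of these bounds and using \eqref{CM} proves the Lipschitz estimate. If $C_0$ is large, $\lambda$ exceeds the mean of $\bar{\mathcal B}$, and (G1) gives $\bar{\mathcal B}\le2\lambda$ except with probability $e^{-cn^2\lambda^2}=e^{-c\tau^2}$.

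\emph{Step 4: the third derivatives.}
Condition further on all the coefficients except $X$, and assume that $\bar{\mathcal B}\le2\lambda$, so that $\E_{v,w}\mathcal B\le C\lambda$. Let $\mathcal K\subset\R^{p_3}$ be the compact convex set of those $X$ which satisfy \eqref{constr}. For $U\in\R^{p_3}$, define $U(v)\in\R^q$ by $U(v)_j=\sum_{a<b}U_{abj}v_av_b$. The functions $k\,v_av_b$, $a<b$, are orthonormal, and $X(v,\cdot)$ is linear. So for $X\in\mathcal K$,
$$
\langle X,U\rangle=k^2\,\E_vX\big(v,U(v)\big)\le\frac{k^2}{\sigma^2}\,\E_v\Big[|U(v)|\Big(2\mathcal B\Big(v,\frac{U(v)}{|U(v)|}\Big)+640\lambda\Big)\Big].
$$
Let $U$ be a standard Gaussian vector. For each $v$, the coordinates of $U(v)$ are independent centered Gaussian variables with the same variance, which is at most one. The direction of $U(v)$ is thus uniform and independent of its length, and the mean length is at most $\sqrt n$. It follows that
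$$w(\mathcal K)\le Ck^2\sigma^{-2}\sqrt n\,\lambda=Cnk^{3/2}\lambda .$$
As $p_3\ge cnk^2$, (G4) gives $\Pp(X\in\mathcal K)\le(C\lambda/\sqrt k)^{p_3}$. Together with \eqref{hess} and Step 3, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The lower bounds on $\lc_{\Sigma_{n,k}}(P)$ are Theorem \ref{spheres} with $\varrho=1$, since $\Psi\le C\Phi$. By Lemma \ref{transfer}, it remains to bound $\nu_k$ from above.

The critical points of $z_n$ on $F^{-1}(0)$ are the zeros of $(F,\partial_1F,\dots,\partial_{n-1}F)$. At each point this is a standard Gaussian vector of $\R^n$. At a zero placed at the origin, its Jacobian has absolute value $|\partial_nF(0)\det H'|$.

Suppose that this zero is counted by $\nu_k$. Since its index lies in $[k,n-1-k]$, the matrix $H'$ has at least $k$ eigenvalues of each sign. Since its component is compact, the nodal domain which borders it from inside is bounded. Up to replacing $F$ by $-F$, the field is positive on this domain. Then either $\theta$ exceeds $20\tau$ at some point of the domain in $B(0,1)$, and $\mathcal E_1$ holds, or it does not, and $\mathcal E_2$ holds.

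We apply the weighted Kac--Rice formula \cite[Theorem 6.4]{AW}. It is stated for bounded continuous functionals of the field, so it identifies two finite measures and extends to Borel events. With H\"older's inequality, it gives
\begin{equation}\label{KR}
\nu_k\le\frac2{(2\pi)^{n/2}}\,\E^\circ\big(|\partial_nF(0)\det H'|\,\mathbf 1_{\mathcal E_1\cup\mathcal E_2}\big)\le(Cn)^n\,\Pp^\circ(\mathcal E_1\cup\mathcal E_2)^{1-1/n}.
\end{equation}
We used here that $|\det H'|\le\|H'\|^{n-1}$ and that $\|H'\|$ has $L^{n^2}$ norm at most $Cn$.

Assume first that $k\le\ep_0n$, where $\ep_0$ is a small absolute constant, and that $n$ is large. Then $t=\Phi/\Psi\ge\frac14\log(1/\ep_0)\ge1$. Take $\tau^2=C_1\Phi$, where $C_1\ge C_0^2$ is so large that the terms $e^{-c\tau^2}$ of Propositions \ref{peierls} and \ref{local} are at most $e^{-\Phi}$. We have $\tau\ge C_0n$. We also have $\tau\le c_0n^{3/2}$ if $\ep_0$ is small, because
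$$\Phi/n^3\le\frac{\log n}{4n}+\frac{\ep_0^2}4\log\frac1{\ep_0}.$$
Moreover $\lambda=\lambda_0\sqrt{C_1t}$ and $p_2+p_3\le\Psi$. These two propositions and Lemma \ref{calc} thus give
$$\Pp^\circ(\mathcal E_1\cup\mathcal E_2)\le\exp\big(-\Phi+C\Psi\log(2+t)\big).$$
As $\Phi/n$ and $n\log n$ are $O(\Psi)$, \eqref{KR} and Lemma \ref{transfer} yield
$$\beta_k(P)\le C^n\nu_k\le\exp\big(-\Phi+C\Psi\log(2+t)\big).$$
This is \eqref{sharp}. The last constant $C$ does not depend on $\ep_0$, so for $\ep_0$ small enough the right-hand side is at most $e^{-\Phi/2}$. This is \eqref{order}.

Assume now that $k>\ep_0n$, and let $k_0=\lfloor\ep_0n\rfloor$. By definition $\nu_k\le\nu_{k_0}$, so that
$$\beta_k(P)\le C^n\nu_{k_0}\le e^{-\Phi(n,k_0)/2}\le e^{-cn^3}.$$
Since $\Phi(n,k)\le Cn^3$, this proves \eqref{order}. In this range $\Phi\le C\Psi$, so the first inequality of \eqref{sharp} follows from $\beta_k(P)\le1$ once $C$ is large enough. \qed

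\end{document}
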